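\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{\Large\bf Positive exponents for many moduli:\\
sharp barriers and global stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the barriers generated by superpotential terms with positive
exponents for any number of moduli and a general no-scale K\"ahler potential.
One term $Ae^{q\cdot T}$ can block all paths to decompactification, in the
presence of arbitrarily many ordinary instantons. We give an explicit lower
bound on this barrier and show that it is attained at leading order. For a
general sum of exponentials with generic coefficients, the barrier is fixed up
to a bounded factor by a convex piecewise linear function. This leads to a
necessary and sufficient condition for a high barrier. For
$W=W_0+Ae^{q\cdot T}$ we obtain in closed form the global minimum, the mass
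spectrum and the largest Hubble scale that the moduli can support. For cubic
volume forms, the potential has no other local minimum, and if the volume
vanishes on the boundary of the K\"ahler cone, almost every cosmological
solution ends in the vacuum.
\end{abstract}

\section{Introduction}

String compactifications typically contain many K\"ahler moduli, whose vacuum
expectation values (VEVs) set the couplings of the 4D theory. They are commonly
stabilized by superpotential terms $e^{-aT}$ with $a>0$ \cite{KKLT}. The
resulting vacuum is separated from infinite volume by a barrier of order
$m_{3/2}^2M_p^2$, which is tiny for low-energy supersymmetry. The moduli can then
overshoot the vacuum \cite{BS}, and the Hubble scale of inflation is restricted to
$H\lesssim m_{3/2}$ \cite{KL}. One remedy is to tune a cancellation in the
superpotential \cite{KL}, which can also be done for many moduli \cite{KL2}.
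Another is to couple the modulus to the inflaton sector in a special way
\cite{HKW,ADH}.

In Refs.~\cite{AHK,AHKS}, a different remedy was proposed. A gauge kinetic
function $f=mS-\beta T$ with a heavy dilaton $S$ gives a term $e^{+aT}$, and the
barrier due to this term was estimated in Ref.~\cite{AHKS} to be ${\cal O}(M_p^4)$.
Inflation models with such terms were built in Refs.~\cite{BO,KS,Y}.\footnote{A
similar growth is caused by threshold corrections in modular invariant gaugino
condensation \cite{FILQ}.} All of these analyses have one light K\"ahler modulus.
The case of several moduli is mentioned in a footnote of Ref.~\cite{AHKS}, without
a derivation. It is a different problem, because a barrier must now cover a whole
hypersurface. It can fail where the volume is large on that hypersurface, or where
the axions make the leading terms cancel. It is known that one exponential can fix
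all ratios of the moduli at a stationary point \cite{GKLM,BBKR}, and the saxion
masses near such points are known \cite{HK}. These local results do not
determine the barrier.

Here we solve this global problem. Our main results are the explicit bound
(\ref{bound}) for one positive exponent, and the formula (\ref{tropical}) for an
arbitrary set of exponents. We also solve the model with two terms exactly at
every value of the inflationary energy, and prove for cubic volume forms that
it has no false vacuum. Even for one modulus, this refines the estimates of
Ref.~\cite{AHKS} for the barrier height and for the modulus mass during inflation.

Section 2 fixes the framework. In section 3 we treat superpotentials of increasing
generality, and then turn to inflation and overshooting. Section 4 contains
examples, including a test of magnetized D9-branes as the origin of the barrier.
We conclude in section 5.

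\section{Positive exponents for many moduli}

We set $M_p=1$. As in Ref.~\cite{AHKS}, the dilaton and the complex structure
moduli are assumed to be heavy and are replaced by their VEVs. The light moduli are
$T^i$ $(i=1,\dots,n)$, and $t^i=T^i+\bar T^i$ ranges over an open cone ${\cal C}$.
We assume that the K\"ahler potential depends only on $t$, has a positive definite
Hessian $K_{ij}$, and satisfies
\begin{equation}
K(st)=K(t)-3\ln s\qquad(s>0).
\end{equation}
This covers the tree-level K\"ahler moduli of heterotic and type II Calabi-Yau
compactifications. It implies $t^iK_i=-3$ and $K_{ij}t^j=-K_i$, so that
\begin{equation}
V_F=e^K\left[K^{ij}W_i\bar W_j-2\re(\bar W\,t^iW_i)\right].
\label{VF}
\end{equation}
For any covector $u_i$ we also have
\begin{equation}
K^{ij}u_i\bar u_j=\frac13|t\cdot u|^2+|u_\perp|^2,\qquad
u_{\perp i}=u_i+\frac{t\cdot u}{3}K_i ,
\label{split}
\end{equation}
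where the norm of $u_\perp$ is taken with $K^{ij}$.

An $SU(N)$ condensate with $f=mS-\beta_iT^i$ gives the term $Ae^{q\cdot T}$, where
$q=2\pi\beta/N$ and $A=A_0e^{-2\pi m\langle S\rangle/N}$. We write
\begin{equation}
x=q\cdot t,\qquad w=|Ae^{q\cdot T}|=|A|e^{x/2}.
\end{equation}
This term is reliable for $\re f\gtrsim1$, that is, for
$w\le\Lambda\equiv|A_0|e^{-2\pi/N}$. Let $x_c$ be the value of $x$ at which
$w=\Lambda$. We refer to the hypersurface $x=x_c$ as the wall. If some other cutoff
is reached first, all formulas below hold with a smaller $\Lambda$.

We call the exponent $q$ \emph{positive} if $q\cdot t>0$ on ${\cal C}$ and
\begin{equation}
\Gamma\equiv\inf_{t\in{\cal C}}\ e^{K}(q\cdot t)^3>0 .
\label{Gamma}
\end{equation}
Then $e^{-K}\le x^3/\Gamma$, so the volume is bounded inside the wall. The
stationary points of $e^Kx^3$ are the points with $q_\perp=0$. We call a positive
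$q$ \emph{aligned} if they form a single ray and the infimum (\ref{Gamma}) is attained
there. We write this ray as $t=xt_*$ with $q\cdot t_*=1$. For $K=-3\ln t$ and
$q=a$, we have $\Gamma=a^3$. There are two large classes of examples.

First, let ${\cal C}$ be convex, as is the K\"ahler cone in heterotic theory. Then
$q_i=-K_i(t_0)$ is aligned for every $t_0\in{\cal C}$, and so are its positive
multiples. Indeed, convexity of $K$ gives
\begin{equation}
K(t)-3\ln s=K(st)\ \ge\ K(t_0)+3-s\,q\cdot t .
\label{convex}
\end{equation}
The limit $s\to\infty$ shows that $q\cdot t>0$. The choice $s=3/(q\cdot t)$ shows
that $e^Kx^3$ is smallest at $t_0$. Strict convexity excludes other stationary points
at the same $x$.

Second, in type IIB orientifolds $K=-2\ln(J^3/6)$, where $J$ is the K\"ahler class,
and $x=a\,D\cdot J^2$ for a divisor class $D$. Suppose that $D$ is big, i.e.\ in
the interior of the effective cone. The Khovanskii-Teissier inequality and Fujita
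approximation \cite{Laz} give $(D\cdot J^2)^3\ge{\rm vol}(D)(J^3)^2$, where
${\rm vol}(D)>0$ is the algebraic volume of $D$. Hence $q$ is positive, with
\begin{equation}
\Gamma\ge36\,a^3\,{\rm vol}(D).
\label{volD}
\end{equation}
For ample $D$ we have ${\rm vol}(D)=D^3$ and equality holds. In this case $q$ is
aligned along the ray $J\propto D$ found in Ref.~\cite{BBKR}.

\section{Barriers and their implications}

\subsection{Superpotential with one or two terms}

We begin with
\begin{equation}
W=W_0+Ae^{q\cdot T},\qquad V=V_F+Ue^K,
\label{model}
\end{equation}
where $q$ is aligned and $W_0$ may vanish. The parameter $U$ represents the
F-term of another sector. It describes the uplifting in the vacuum and, at larger
values, the energy that drives inflation. We show that \emph{for every $U$ at or
above its Minkowski value, $V$ has a unique global minimum up to axion shifts}.

Let $\vartheta$ be the relative phase of the two terms in $W$.
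Eqs.~(\ref{VF}) and (\ref{split}) give
\begin{align}
V&=e^K\left[w^2|q_\perp|^2+2xw|W_0|(1-\cos\vartheta)+g(x)+U\right],\label{Vsum}\\
g(x)&=\left(\tfrac13x^2-2x\right)w^2-2xw|W_0| .
\end{align}
The derivative
\begin{equation}
g'(x)=\frac w3\left[(x^2-4x-6)w-3(x+2)|W_0|\right]
\end{equation}
is negative for $0<x<2+\sqrt{10}$. For larger $x$, the function
$(x^2-4x-6)w/(x+2)$ increases from zero to infinity. Thus $g'$ has exactly one
zero $x_0\ge2+\sqrt{10}$, which is the minimum of $g$. For $W_0=0$ this is the value
$x_0=2+\sqrt{10}$ of Ref.~\cite{AHKS}.

Put $U_0=-g(x_0)$. For $U\ge U_0$ we have $g+U\ge0$, and therefore
\begin{equation}
V\ \ge\ v(x)\equiv\frac{\Gamma}{x^3}\,[g(x)+U]
\label{vx}
\end{equation}
on the whole field space. Equality holds precisely when $t=xt_*$ and
$|W_0|(1-\cos\vartheta)=0$. Next, $v'=3\Gamma x^{-4}(u-U)$, where
\begin{equation}
u(x)=\frac x3g'-g=\frac19\,x(x-4)\,w\left[(x-3)w-3|W_0|\right].
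\end{equation}
For $0<x\le4$, writing $w_4=|A|e^2$, we find
\begin{equation}
u\le\tfrac43w_4(w_4+|W_0|)<\tfrac83w_4^2+8w_4|W_0|=-g(4)\le U_0 .
\end{equation}
For $x>4$, once $u$ is positive all of its factors increase without bound. Hence
$u(x)=U$ has exactly one solution $x(U)$, which increases with $U$. It is the only
stationary point of $v$ and is its global minimum. This proves the statement.

Defining $H$ by $3H^2=v(x(U))=\Gamma g'/(3x^2)$, we obtain
\begin{equation}
H^2=\frac{\Gamma w}{27x^2}\left[(x^2-4x-6)w-3(x+2)|W_0|\right].
\label{H}
\end{equation}
In particular $U=U_0$ gives a Minkowski vacuum at $x_0$, and $V\ge0$ everywhere.

To find the masses, write $t=xt_*+\delta$ with $q\cdot\delta=0$. At fixed $x$, $K$
increases by $\frac12|\delta|^2$, where $|\delta|^2=K_{ij}\delta^i\delta^j$, and
$q_{\perp i}=\frac x3K_{ij}\delta^j+{\cal O}(\delta^2)$. Thus
\begin{equation}
V=v(x)\left(1+\tfrac12|\delta|^2\right)+\frac{\Gamma w^2}{9x}|\delta|^2
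+\frac{\Gamma w|W_0|}{x^2}\,\vartheta^2+\cdots .
\end{equation}
The canonical fields are $\sqrt{3/2}\,\ln x$, $\sqrt6\,\vartheta/x$ and the
orthonormal components of $\delta/\sqrt2$. They do not mix at the minimum. Using
$m_x^2=\frac23x^2v''=2\Gamma u'/x^2$, we find
\begin{align}
m_x^2&=6xH^2+\frac{\Gamma w}{9x^2}\left[8(x+3)w+3(x^2+4x+8)|W_0|\right],\label{mx}\\
m_\delta^2&=6H^2+\frac{4\Gamma w^2}{9x},\qquad\quad
m_\vartheta^2=\frac{\Gamma w|W_0|}{3}.\label{md}
\end{align}
The mass $m_\delta$ is shared by all $n-1$ shape moduli, and the other $n-1$ axions
are massless. The geometry enters only through $\Gamma$. In the vacuum,
$m_\delta=2m_{3/2}(x_0+2)/(x_0-1)$, which approaches the value $2m_{3/2}$ of
Ref.~\cite{HK} at large $x_0$.

The barrier is also known exactly. If $x(U)<x_c$, any path from the minimum to the wall
reaches $V\ge v(x_c)$ by Eq.~(\ref{vx}), while along $t=xt_*$ the potential never
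exceeds this value. The barrier height is therefore $v(x_c)$.

\subsection{One positive exponent and many negative exponents}

Next we allow an arbitrary stabilization sector of the KKLT or racetrack type,
\begin{equation}
W=W_0+\sum_aA_ae^{-p_a\cdot T}+Ae^{q\cdot T},\qquad M\equiv|W_0|+\sum_a|A_a| .
\end{equation}
Here $p_a\cdot t\ge0$ on ${\cal C}$, and $q$ is positive but need not be aligned.
\emph{If $(x_c-6)\Lambda>6M$, then at every point of the wall}
\begin{equation}
V_F\ \ge\ B\equiv\frac{\Gamma}{3x_c^3}\,(x_c\Lambda-M)\left[(x_c-6)\Lambda-6M\right].
\label{bound}
\end{equation}
This holds for all values of the axions, and arbitrarily close to the boundary
of ${\cal C}$.

To see this, drop the transverse term of Eq.~(\ref{split}) in Eq.~(\ref{VF}):
\begin{equation}
V_F\ge\tfrac13\,e^K\,|t^iW_i|\left(|t^iW_i|-6|W|\right).
\label{radial}
\end{equation}
With $s=p_a\cdot t\ge0$, the $a$-th term has size $|A_a|e^{-s/2}$ in $W$ and
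$|A_a|se^{-s/2}$ in $t^iW_i$. Since $se^{-s/2}\le1$ and $(s+6)e^{-s/2}\le6$, we have
\begin{equation}
|t^iW_i|\ge xw-M,\qquad |t^iW_i|-6|W|\ge(x-6)w-6M .
\end{equation}
Both right-hand sides are positive on the wall. Inserting them and
$e^K\ge\Gamma/x^3$ in Eq.~(\ref{radial}) gives Eq.~(\ref{bound}).

For large $x_c$ at fixed $\Lambda$ and $M$, the bound becomes
\begin{equation}
B=\frac{\Gamma\Lambda^2}{3x_c}\left[1+{\cal O}(1/x_c)\right].
\label{Blead}
\end{equation}
This is sharp for aligned $q$. At $t=x_ct_*$ the terms with $p_a\neq0$ are
exponentially small, and $V_F$ has the same leading value. Thus one term is enough
for any number of moduli, and the barrier does not decrease as $m_{3/2}\to0$. Its height is
lower than $M_p^4$ by the explicit factor (\ref{Blead}). In type IIB theory,
Eq.~(\ref{volD}) bounds it below in terms of the algebraic volume of the divisor.

Any non-negative uplifting or D-term potential preserves the bound. The same is
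true for an inflaton sector $Z$ with an additive K\"ahler potential
$\hat K(Z,\bar Z)\ge0$, even when $W_0$ and $A_a$ depend on $Z$, provided $M$ is an
upper bound over the range of $Z$. Such a sector multiplies Eq.~(\ref{VF}) by
$e^{\hat K}\ge1$ and adds a non-negative F-term.

\subsection{Superpotential with arbitrary exponents}

When several terms grow, they may cancel. For example,
$W=(e^{aT^1}-e^{aT^2})^2$ has $V_F=0$ all along $T^1=T^2$. We now show that such leaks
are exceptional, and compute the barrier in general.

Consider a finite sum
\begin{equation}
W=W_0+\sum_a\alpha_a\,e^{q_a\cdot T-\lambda c_a}
\label{Wgen}
\end{equation}
for large $\lambda$, with $\alpha_a\ne0$, $c_a$ and $q_a\neq0$ fixed. The vectors
$q_a/2\pi$ are rational and may point in any direction. For gaugino condensates,
$\lambda=2\pi\re\langle S\rangle$ and $c_a=m_a/N_a$. We assume
$|W_0|\le e^{-\lambda c_0}$ and $V=V_F+V_{\rm up}$, with $V_{\rm up}$ non-negative and
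${\cal O}(\lambda^{-1}e^{-2\lambda c_0})$. Writing $\re T=\lambda y$, the size of
the largest term is described by the convex function
\begin{equation}
F(y)=\max\left\{-c_0,\ \max_a\,(q_a\cdot y-c_a)\right\}.
\end{equation}
For $c_0>0$, the weak coupling region is $F<0$.

We call $\alpha$ \emph{generic} if, for every non-empty subset $I$ of the terms,
the critical points of $W_I(z)=\sum_{a\in I}\alpha_ae^{q_a\cdot z}$ in ${\mathbb C}^n$ are
isolated modulo the directions on which $W_I$ does not depend.\footnote{The
function $F$ is the tropicalization of $W$, which is familiar from the study of zeros
of exponential sums \cite{EPR}. Our genericity condition is in the spirit of
Ref.~\cite{Kou}.} Almost every $\alpha$ is generic. Indeed, after we divide out these
directions, the gradient of $W_I$ is a map into the span of the $q_a$ $(a\in I)$,
which has the same dimension as its domain. It is a submersion if $\alpha$ is included
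among the variables. By Sard's theorem, zero is a regular value for almost every
$\alpha$.

Let $\Omega\subset{\cal C}$ be compact and convex, let $y_0\in\Omega$ be the position
of the vacuum, and let $\Sigma\subset\Omega$ be a non-empty closed set of exit points.
For example, $\Sigma$ may be the whole boundary of $\Omega$. We define the barrier
${\cal B}$ as the infimum of $\max V$ over all continuous paths from $y_0$ to
$\Sigma$ within $\Omega$, with the axions free to move. Put $\ell=\min_\Sigma F$.
\emph{If $\alpha$ is generic and $F(y_0)\le\ell-\epsilon$ for a fixed $\epsilon>0$,
then for all large $\lambda$}
\begin{equation}
\frac{C_1}{\lambda}\,e^{2\lambda\ell}\ \le\ {\cal B}\ \le\
\frac{C_2}{\lambda}\,e^{2\lambda\ell},
\label{tropical}
\end{equation}
\emph{where $C_1,C_2>0$ do not depend on $\lambda$.}

For the upper bound, note that on $\Omega$ the eigenvalues of $e^KK^{ij}$ are of
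order $\lambda^{-1}$, while $e^Kt^i={\cal O}(\lambda^{-2})$. Eq.~(\ref{VF}) then gives
\begin{equation}
V\le C_2\lambda^{-1}e^{2\lambda F(y)} .
\label{upper}
\end{equation}
By convexity, $F\le\ell$ on the segment from $y_0$ to a minimum of $F$ on $\Sigma$.

For the lower bound, consider the numbers $\max_{a\in I}|\alpha_ae^{q_a\cdot z}|$,
where $z$ is a critical point of some $W_I$. By genericity they form a countable
set. Choose $\rho$ outside this set with $0<\rho<\min_a|\alpha_a|$, and define
\begin{equation}
\xi_a=\alpha_a\,e^{q_a\cdot T-\lambda(c_a+\ell)} .
\end{equation}
At the vacuum all $\xi_a$ are exponentially small. On $\Sigma$ we have
$\max_a|\xi_a|>\rho$, because $F\ge\ell>-c_0$ there. Every path therefore meets
the set $\max_a|\xi_a|=\rho$. We claim that on this set
\begin{equation}
\Big|\sum_aq_a\xi_a\Big|\ge\kappa
\label{claim}
\end{equation}
for all large $\lambda$, with some constant $\kappa>0$.

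Otherwise there are sequences $\lambda_k\to\infty$ and $T_k$ on this set along
which $\sum_aq_a\xi_a\to0$. After passing to a subsequence, $\xi_a\to\xi_a^\infty$
and $\re T_k/\lambda_k\to y_\infty$. Let $I$ be the set of $a$ with
$\xi_a^\infty\ne0$, which is not empty. For $a\in I$ the quantity $\ln|\xi_a|$ stays
bounded, which forces $q_a\cdot y_\infty=c_a+\ell$. Hence
\begin{equation}
\xi_a=\alpha_ae^{q_a\cdot z_k},\qquad z_k=T_k-\lambda_ky_\infty\qquad(a\in I).
\end{equation}
Since the $q_a/2\pi$ are rational, the image of
$z\mapsto(e^{q_a\cdot z})_{a\in I}$ is a closed subtorus of $({\mathbb C}^*)^I$.
So $\xi_a^\infty=\alpha_ae^{q_a\cdot z}$ for some $z$ and all $a\in I$. This $z$ is a
critical point of $W_I$ with $\max_{a\in I}|\alpha_ae^{q_a\cdot z}|=\rho$, which
contradicts the choice of $\rho$. This proves Eq.~(\ref{claim}).

On the same set $|W|$ and $|W_i|$ are ${\cal O}(e^{\lambda\ell})$. The first term in
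Eq.~(\ref{VF}) is at least a constant times $\kappa^2\lambda^{-1}e^{2\lambda\ell}$,
and the second is ${\cal O}(\lambda^{-2}e^{2\lambda\ell})$. The lower bound in
Eq.~(\ref{tropical}) follows.

We can now decide when decompactification is blocked. By the minimax theorem,
applied to $\min_{y\in\Omega}\max_a q_a\cdot y$, exactly one of the following holds.
\begin{itemize}
\item[(i)] Some convex combination $\bar q$ of the $q_a$ satisfies
$\bar q\cdot y>0$ on $\Omega$.
\item[(ii)] Some $\nu\in\Omega$ satisfies $q_a\cdot\nu\le0$ for all $a$.
\end{itemize}
In case (i), $F\ge\bar q\cdot y-\max_ac_a$ grows along every ray through $\Omega$.
Extend $\Omega$ along these rays beyond $F=0$, and take $\Sigma$ to be its part with
$F\ge0$. For a weakly coupled vacuum, Eq.~(\ref{tropical}) applies with $\ell=0$. The
barrier is of order $M_p^4/\lambda$, however small $m_{3/2}$ is. Note that no
individual $q_a$ has to be positive.

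In case (ii), $F(y_0+s\nu)\le F(y_0)$ for all $s\ge0$. By homogeneity,
Eq.~(\ref{upper}) for $V_F$ holds along this entire half-line. Infinite volume is
then reached with $V_F\le C_2\lambda^{-1}e^{2\lambda F(y_0)}$, a scale set by the
largest term in the vacuum. An F-term barrier exponentially higher than $m_{3/2}^2$ is
possible only if the terms in $W$ cancel in the vacuum, as in Ref.~\cite{KL}. Without
such a cancellation, condition (i) is necessary as well as sufficient.

\subsection{Inflation and overshooting}

With a stabilizer field $X$ and a coupling $Xh(Z)$ \cite{KLR}, the potential along
the inflaton direction at $X=0$ is Eq.~(\ref{model}) with $U=|h(Z)|^2$. The
results of section 3.1 apply at each value of the inflaton. Since $H$ increases with
$U$, the minimum lies inside the wall if and only if
\begin{equation}
H^2\le H_c^2=\frac{\Gamma\Lambda}{27x_c^2}
\left[(x_c^2-4x_c-6)\Lambda-3(x_c+2)|W_0|\right]\simeq\frac{\Gamma\Lambda^2}{27}.
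\label{Hc}
\end{equation}
This replaces $H\lesssim m_{3/2}$. Throughout this range the ratios of the moduli
at the minimum stay fixed, and all $n$ saxions are heavy:
\begin{equation}
m_x^2>6xH^2,\qquad m_\delta^2>6H^2 .
\end{equation}
For large $x$ and $H\gg m_{3/2}$, Eq.~(\ref{mx}) gives $m_x/H\simeq\sqrt{6x}$, rather than
the ratio of order $x$ estimated in Ref.~\cite{AHKS}. The axions remain light.

The displacement of the volume is only logarithmic. For $x_0\gg1$ and
$H\gg m_{3/2}$, we have $m_{3/2}^2\simeq\Gamma w(x_0)^2/(9x_0)$ and
$H^2\simeq\Gamma w(x)^2/27$. Thus
\begin{equation}
x-x_0\simeq\ln\frac{3H^2}{x_0\,m_{3/2}^2},
\end{equation}
independently of the geometry. For $x_0=40$, $m_{3/2}=1$ TeV and $H=10^{13}$ GeV,
this gives $x\simeq83$.

Let us turn to the dynamics of homogeneous moduli. In an expanding universe with
Hubble rate ${\cal H}$, the energy $E=K_{ij}\dot T^i\dot{\bar T}{}^j+V$ obeys
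\begin{equation}
\dot E=-6{\cal H}\,K_{ij}\dot T^i\dot{\bar T}{}^j\le0 .
\label{Edot}
\end{equation}
In the models of section 3.2, a solution that starts inside the wall with $E<B$ can
never reach it. The volume then obeys $e^{-K}<x_c^3/\Gamma$ as long as the solution
remains in ${\cal C}$.

This leaves open whether the moduli find the right vacuum. We settle it for the
model (\ref{model}) with $U\ge U_0$ when ${\cal C}$ is convex and
\begin{equation}
K=-\ln d(t,t,t)
\end{equation}
for a symmetric trilinear form $d$. This includes every heterotic Calabi-Yau
compactification and the untwisted moduli of $T^6/(Z_2\times Z_2)$. We first show
that \emph{every stationary point of $V$ lies on the ray $t=xt_*$}.

Fix $x$, put $\hat t=xt_*$, and write
$\langle abc\rangle=d(a,b,c)/d(\hat t,\hat t,\hat t)$. Then
$q=x\langle\hat t\hat t\,\cdot\,\rangle$, so $\langle\hat t\hat tt\rangle=1$ on the
slice $q\cdot t=x$. Positivity of $K_{ij}$ means that $d_{ij}=d_{ijk}t^k$ has
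signature $(+,-,\dots,-)$, and
\begin{equation}
K^{ij}=\tfrac12t^it^j-\tfrac16\,d(t,t,t)\,(d^{-1})^{ij}.
\end{equation}
Define $\omega$ by $\langle t\omega\,\cdot\,\rangle=\langle\hat t\hat t\,\cdot\,\rangle$,
and let $\psi=\langle\hat t\hat t\omega\rangle=\langle t\omega\omega\rangle$.
Eq.~(\ref{Vsum}) becomes
\begin{equation}
V=\frac{x^2w^2}{6}\left[e^{K(t)}-\psi\,e^{K(\hat t)}\right]
+e^{K(t)}\left[g+U+2xw|W_0|(1-\cos\vartheta)\right].
\label{Vcubic}
\end{equation}
The vector $\zeta=\omega-\hat t$ satisfies $\langle t\hat t\zeta\rangle=0$. It is thus
orthogonal to $\hat t$ in the Lorentzian form $\langle t\,\cdot\,\cdot\rangle$, and
to $t$ in the Lorentzian form $\langle\hat t\,\cdot\,\cdot\rangle$. These two vectors
have positive norm in the respective forms, since $\langle t\hat t\hat t\rangle=1$
and $\langle\hat ttt\rangle\propto-K_i(t)\hat t^i>0$ by Eq.~(\ref{convex}). So
$\zeta$ has non-positive norm in both:
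\begin{equation}
\langle t\zeta\zeta\rangle=\psi-1\le0,\qquad
\langle\hat t\zeta\zeta\rangle=\langle\hat t\omega\omega\rangle-2\psi+1\le0 .
\end{equation}
Let $\partial$ denote the derivative in the direction $t-\hat t$. The definition of
$\omega$ gives
$\langle t\,(\partial\omega)\,\cdot\,\rangle=-\langle(t-\hat t)\,\omega\,\cdot\,\rangle$, and
hence
\begin{equation}
\partial\psi=\langle t\,\omega\,\partial\omega\rangle
=\langle\hat t\omega\omega\rangle-\psi\le\psi-1\le0 .
\end{equation}
Also $\partial K>0$ for $t\ne\hat t$, by strict convexity. The last bracket in
Eq.~(\ref{Vcubic}) is non-negative, so $\partial V>0$ for $t\ne\hat t$, as claimed.

By section 3.1, the only stationary points other than the global minimum have
$W_0\ne0$ and $\vartheta=\pi$. They are isolated modulo axion shifts, because $V$ is a non-constant
analytic function of $x$ on that line, and they are unstable in $\vartheta$. Thus
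there is no false vacuum.

Now take $U=U_0$, and suppose that $d(t,t,t)=0$ on the boundary of ${\cal C}$. Then
\emph{almost every spatially flat expanding solution converges to the vacuum,
up to the flat axionic directions}. For $W_0=0$, every solution does.

To prove this, note that $v(x)\to\infty$ for $x\to0$ and for $x\to\infty$. At finite
$x$, Eq.~(\ref{Vcubic}) and $\psi\le1$ give
$V\ge\frac16x^2w^2(e^K-\Gamma/x^3)$. On each slice $K$ is convex, has a unique minimum
and diverges at the boundary, so its sublevel sets are compact. By
Eq.~(\ref{Edot}), each solution stays in a compact subset of phase space modulo axion
shifts, and $E$ has a limit. If the limit is zero, then $V\to0$ and the solution
approaches the vacuum. If it is positive, then ${\cal H}=\sqrt{E/3}$ stays away from
zero. By LaSalle's invariance principle, the solution approaches a stationary point,
which must have $\vartheta=\pi$. Such a point has an unstable eigenvalue, so the center-stable
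manifold theorem shows that these solutions form a set of measure zero.

This statement concerns the potential (\ref{model}) as it stands. An energetic solution
may pass through small volumes, where $K$ is corrected. To exclude this as well, one
can add negative exponents and use Eq.~(\ref{tropical}), as in the next section.

\section{Application examples}

\subsection{Racetrack models}

The racetrack inflation model of Ref.~\cite{AHKS} has $q=\pi/10$, $\Lambda=e^{-\pi/10}$
and $M\simeq0.055$, with the wall at $\re T=68.8\pi-1$. Thus $\Gamma=(\pi/10)^3$ and
$x_c\simeq135$. Eq.~(\ref{bound}) gives $B\simeq3.9\times10^{-5}M_p^4$, and
$V_F$ on the wall agrees with this value to the quoted accuracy. The barrier is well
below $M_p^4$, but about eleven orders of magnitude above the inflationary energy of
that model.

For a barrier in all directions, take $K=-\sum_{i=1}^3\ln t^i$ and
\begin{equation}
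W=W_0+\sum_{i=1}^3\alpha_i\,e^{-aT^i}+\alpha_4\,e^{b(T^1+T^2+T^3)-\lambda c},
\end{equation}
with $a,b,c>0$. All non-zero $\alpha_a$ are generic here. Proper subsets of the
exponents are linearly independent, so their sums have no critical points, and the
critical points of the full sum are isolated. For
$\max\{-c_0,-ac/(a+3b)\}<\ell<0$, the set $F\le\ell$ is a simplex inside ${\cal C}$.
By Eq.~(\ref{tropical}), leaving it from a fixed interior point costs an energy of order
$\lambda^{-1}e^{2\lambda\ell}$. This covers small volumes and shape deformations as well
as large volumes.

\subsection{Heterotic models}

For the standard embedding, the hidden $E_8$ has $f=S-\beta_iT^i$, with $\beta$ a
positive multiple of the second Chern class $c_2$ \cite{LOW}. Consider the bicubic
in ${\mathbb P}^2\times{\mathbb P}^2$. It has ${\cal C}=\{t^1,t^2>0\}$, $c_2=(36,36)$ and
\begin{equation}
K=-\ln\left[\tfrac32\,t^1t^2(t^1+t^2)\right].
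\end{equation}
The exponent $q=a(1,1)$ is aligned, with $\Gamma=8a^3/3$, and the volume vanishes on
the whole boundary of ${\cal C}$. If the dilaton is fixed by other means, all results
for the model (\ref{model}) apply. The vacuum is the only local minimum, it attracts almost every
solution, and inflation is supported up to $H_c^2\simeq8a^3\Lambda^2/81$.

\subsection{Magnetized D9-branes}

In Ref.~\cite{AHKS}, positive exponents in O3/O7 orientifolds were attributed to
magnetized D9-branes, and three such stacks were suggested to confine three moduli.
Our criterion restricts this possibility. We work at leading order in $\alpha'$.

Let $\phi_1,\phi_2,\phi_3$ be the eigenvalues of the abelian $(1,1)$ flux with respect
to the K\"ahler form, and let $\sigma_k$ be their elementary symmetric polynomials.
Supersymmetry requires $\varepsilon\prod_j(\phi_j+i)$ to be real and positive at every
point, where $\varepsilon=\pm1$ is the orientation \cite{MMMS}. This means
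\begin{equation}
\sigma_2=1,\qquad\varepsilon(\sigma_3-\sigma_1)>0 .
\end{equation}
Moreover $\re f\propto\varepsilon\int(\sigma_3-\sigma_1)\,d{\rm vol}$, where the
$\sigma_3$ term is linear in $\re S$ and the $\sigma_1$ term is linear in $\re T$.
For $\sigma_2=1$ we have the identities\footnote{A closely related pointwise argument
gives the Chern number inequality of Ref.~\cite{CXY}.}
\begin{equation}
\sigma_1-\sigma_3=\prod_{j<k}(\phi_j+\phi_k),\qquad
(\phi_1+\phi_2)(\phi_1+\phi_3)=1+\phi_1^2 .
\end{equation}
The second identity and its permutations show that the three sums $\phi_j+\phi_k$ have
a common sign. The first shows that this sign is $-\varepsilon$. Hence
$-\varepsilon\sigma_1>0$, so the $T$-dependent part of $\re f$ is positive, and $q\cdot t<0$ at
any point where the brane is supersymmetric.

Individual components of $q$ can still be positive. However, if all condensing stacks
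are supersymmetric at a common point without charged VEVs, then the ray through that point
realizes case (ii) of section 3.3. Their condensates give no high F-term barrier
against the overall volume. A type IIB realization needs further ingredients.

\section{Conclusion and discussion}

We have determined the barriers due to positive exponents for an arbitrary number of
moduli. A single positive term blocks every path to infinite volume, with a height
$\Gamma\Lambda^2/(3x_c)$ at leading order in the aligned case. For general superpotentials the height is
given by Eq.~(\ref{tropical}), and unless the superpotential is tuned, a high barrier
exists precisely when a convex combination of the exponents is positive in all
allowed directions. In the model with two terms, all saxions are heavy during inflation up to
the sharp limit (\ref{Hc}). For cubic volume forms that vanish on the boundary of
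the cone, almost all cosmological solutions end in the vacuum.

These results hold in 4D supergravity with a tree-level no-scale K\"ahler potential and
a heavy dilaton. We have not constructed a complete string vacuum with these
properties. Section 4 shows that the required sign occurs in heterotic theory, where
fixing the dilaton remains a separate task, and that supersymmetric magnetized D9-branes alone do not
provide it. The light axions, whose isocurvature fluctuations will constrain specific
inflation models, also deserve further study.

\end{document}
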